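\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\W}{\mathsf W}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmC}{\mathrm C}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmD}{\mathrm D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Optimal transport with association and dissociation:\\
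a convex JKO scheme for mass-action\\ reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We extend the Jordan--Kinderlehrer--Otto scheme to reaction-diffusion systems
with nonlinear mass-action kinetics and detailed balance. The transport cost is
a vector-valued relative of the Hellinger--Kantorovich distance with an
exponential reaction term. Its action is jointly convex if every reaction has at
most one molecule on one of its sides. No other reaction admits a dissipation
potential with this convexity.

For these networks, in every dimension and for every reaction order, the scheme
converges strongly along subsequences to weak solutions satisfying the entropy
identity. It approximates smooth positive solutions to first order in $\rmL^1$.
For arbitrary networks we pass each reaction through a short-lived intermediate
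and prove convergence to renormalized solutions.
\end{abstract}

\section{Introduction}

The scheme of Jordan, Kinderlehrer, and Otto \cite{JKO98} solves a diffusion
equation by minimizing, in each time step, the sum of the entropy and a transport
cost. It is the basis of the theory of gradient flows in spaces of measures
\cite{AGS05}. Mielke \cite{Mie11} showed that reaction-diffusion systems with
mass-action kinetics and detailed balance are formal gradient flows of the same
entropy, see also \cite{LiM13}.

Liero, Mielke, and Savar\'e \cite{LMS16} asked whether the metric theory carries
over to these systems. As a first step they characterized the distance induced by
the scalar Onsager operator
\[
\mathbb K_{\delta,\kappa}(c)\xi=-\delta\Div(c\nabla\xi)+\kappa c\,\xi .
\]
This is the Hellinger--Kantorovich distance, found independently in
\cite{KMV16,CPSV18}. The scalar theory is by now well developed. It includes
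duality \cite{LMS18}, geodesic convexity \cite{LMS23}, convergence of minimizing
movements \cite{Fle21}, and evolution variational inequalities
\cite{LaM26,Las26}.

For nonlinear systems there is an obstacle, which is already present for the
reaction $X_1+X_2\rightleftharpoons X_3$. A dynamical transport cost has a convex
action if its mobility is concave in the state, cf.\ \cite{DNS09}, and the
mobility of $\mathbb K_{\delta,\kappa}$ is even linear. The Onsager operator of
this reaction, however, has the mobility
\[
\frac{c_1c_2-c_3}{\log(c_1c_2)-\log c_3},
\]
which is not concave. Neither is the mobility $\sqrt{c_1c_2c_3}$ of the cosh
structure that comes from large deviations \cite{LMPR17}. Variational schemes in
use avoid the difficulty by splitting the equation and freezing the mobility at
the previous time step \cite{LWW21}.

We keep the linearity in the state and give up the quadratic dependence on the
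force. With the affinity $\zeta=\log(c_1c_2/c_3)$ the reaction rate can be written
as
\[
c_1c_2-c_3=c_3\,h'(\zeta),\qquad\text{where } h(\zeta)=\mathrm e^\zeta-1-\zeta .
\]
Hence the system is a generalized gradient flow of the entropy $\calF$ for the dual
dissipation potential
\[
\Psi^*(c,\xi)=\int_\Omega\Big(\sum_i\frac{\delta_i}2\,c_i|\nabla\xi_i|^2
 +c_3\,h(\xi_3-\xi_1-\xi_2)\Big)\dd x,
\]
which is linear in $c$. The same device works for every reaction with at most one
molecule on one side. We call a network of such reactions an \emph{association
network}. In Section \ref{s:struct} we prove that these are exactly the reactions
that admit a dissipation potential concave in the state.

In Section \ref{s:cost} we use $\Psi^*$ to define a cost $\W_\tau$ between
vectors of measures. It is convex and weakly lower semicontinuous, so each step of
\begin{equation}\label{eq:JKO}
c^n_\tau=\operatorname*{argmin}_{c}\ \big\{\W_\tau(c^{n-1}_\tau,c)+\calF(c)\big\}
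\end{equation}
is a strictly convex problem. Nothing is split or frozen, and without reactions
\eqref{eq:JKO} is the classical scheme.

The main result is Theorem \ref{th:conv} in Section \ref{s:conv}. For every
association network and every initial datum of finite entropy, the scheme
converges along subsequences, strongly in $\rmL^1$ at every time, to a weak
solution that satisfies the entropy identity. There is no restriction on the
dimension, the reaction orders, or the positive diffusion coefficients. In Section
\ref{s:rate} we show that a smooth positive solution $u$ is approximated with
\[
\|c^n_\tau-u(n\tau)\|_{\rmL^1}\le C\tau .
\]
Finally, Section \ref{s:general} treats arbitrary networks. We replace each
reaction by two association steps through an intermediate with equilibrium
concentration $\varepsilon$. If $\varepsilon\to0$ and $\tau$ is small enough in
terms of $\varepsilon$, the scheme converges along subsequences to a renormalized
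solution of the original system. Thus every mass-action system with detailed
balance can be solved by convex minimizing movements.

Several ingredients come from earlier work. The flux-force relation
$j=c_3(\mathrm e^\zeta-1)$ is that of Wang, Liu, Liu, and Eisenberg \cite{WLLE20}.
Minimizing movements for non-quadratic dynamical costs were developed for jump
processes by Peletier, Rossi, Savar\'e, and Tse \cite{PRST22}, and scalar
unbalanced costs with exponential Hamiltonians appear in \cite{BaL21}. Heinze,
Mielke, and Stephan \cite{HMS25} proved a chain rule for the cosh structure and
used it for spatial discretizations, with reaction orders restricted in terms of
the dimension. Renormalized solutions are due to Fischer \cite{Fis15}, whose
truncation method we adapt in Section \ref{s:general}. The existence of solutions
is therefore known. What is new, to our knowledge, is the convex cost, the
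characterization of the reactions for which it exists, and the convergence of the
scheme.

This answers the question of \cite{LMS16} for the variational part of the theory,
namely the cost, the scheme, and the energy-dissipation principle. The cost
$\W_\tau$ is not a squared distance, and we do not obtain an evolution variational
inequality or uniqueness of weak solutions. We work on the torus throughout.

\section{Gradient structures for mass-action systems}
\label{s:struct}

\subsection{Reaction networks and the entropy}

Let $\Omega=\R^d/\mathbb Z^d$ with $d\ge1$. For vectors indexed by the species we
write $|c|=\sum_i|c_i|$. We consider $I$ species with diffusion coefficients
$\delta_i>0$, and finitely many reactions
\[
\sum_i\alpha^r_iX_i\rightleftharpoons\sum_i\beta^r_iX_i,\qquad
\alpha^r\ne\beta^r\in\mathbb N_0^I,\qquad \gamma^r:=\beta^r-\alpha^r .
\]
Detailed balance means that there are $w\in{]0,\infty[}^I$ and $\kappa_r>0$ such
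that the forward and backward rates are
\[
p_r(c)=\kappa_r a^{\alpha^r},\qquad m_r(c)=\kappa_r a^{\beta^r},\qquad
\text{where } a_i=c_i/w_i,\quad a^\alpha=\prod_i a_i^{\alpha_i}.
\]
The system reads
\begin{equation}\label{eq:RDS}
\dot c_i=\delta_i\Delta c_i+f_i(c),\qquad
f(c)=\sum_r\gamma^r\big(p_r(c)-m_r(c)\big).
\end{equation}

Besides $h$ we use $\lambda(s)=s\log s-s+1$ and $G(s,t)=t\lambda(s/t)$, extended
by $G(0,t)=t$ for $t\ge0$ and $G(s,0)=\infty$ for $s>0$. The function $G$ is
nonnegative and lower semicontinuous, and it vanishes only for $s=t$. Young's
inequality takes the form
\begin{equation}\label{eq:Young}
g\eta\le\lambda(1+g)+h(\eta)\qquad\text{for } g\ge-1,\ \eta\in\R,
\end{equation}
with equality if and only if $1+g=\mathrm e^\eta$. The relative entropy and the
driving functional are
\[
\calE(c|u)=\sum_i\int_\Omega G(c_i,u_i)\dd x,\qquad \calF(c)=\calE(c|w).
\]
We have $\rmD\calF(c)=\log a$ componentwise. Hence $-\gamma^r\cdot\rmD\calF(c)$ is
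the affinity $\zeta_r(c):=\log(p_r(c)/m_r(c))$.

\subsection{The reactions that admit a convex action}

Fix one reaction and drop the index $r$. A \emph{reaction potential} is a function
$\psi:{]0,\infty[}^I\times\R\to{[0,\infty[}$, convex and differentiable in its
second argument, such that
\[
\psi(c,0)=0\qquad\text{and}\qquad \partial_\zeta\psi\big(c,\zeta(c)\big)=p(c)-m(c).
\]
Any choice of reaction potentials turns \eqref{eq:RDS} into the generalized
gradient flow $\dot c=\rmD_\xi\Psi^*(c,-\rmD\calF(c))$ with
\begin{equation}\label{eq:Psi}
\Psi^*(c,\xi)=\int_\Omega\Big(\sum_i\frac{\delta_i}2\,c_i|\nabla\xi_i|^2
+\sum_r\psi_r(c,\gamma^r\cdot\xi)\Big)\dd x .
\end{equation}
The cost of a reaction flux $j$ is $\sup_\zeta\,(j\zeta-\psi(c,\zeta))$. It is
jointly convex in $(c,j)$ if and only if $\psi$ is concave in $c$.

\begin{theorem}[Concave reaction potentials]\label{th:class}
A reaction has a reaction potential that is concave in $c$ if and only if
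$\min\{|\alpha|,|\beta|\}\le1$. If $|\beta|\le1$, then $\psi(c,\zeta)=m(c)h(\zeta)$
is such a potential, and it is affine in $c$.
\end{theorem}

\begin{proof}
Exchanging $\alpha$ and $\beta$ replaces $\psi(c,\zeta)$ by $\psi(c,-\zeta)$, so we
may assume $|\alpha|\ge|\beta|$. If $|\beta|\le1$, then $m$ is affine and
$m\,h'(\log(p/m))=p-m$.

Let $|\beta|\ge2$ and suppose that $\psi$ is concave in $c$. Since
$\alpha\ne\beta$, there is a $c$ with $\zeta_0:=\zeta(c)<0$. For $0<s\le1$ we have
$\zeta(sc)=\zeta_0+(|\alpha|-|\beta|)\log s\le\zeta_0$. The convex function
$\psi(sc,\cdot)$ has its minimum $0$ at the origin. Therefore
\[
\psi(sc,\zeta_0)\le|\zeta_0|\,|\partial_\zeta\psi(sc,\zeta_0)|
\le|\zeta_0|\,|\partial_\zeta\psi(sc,\zeta(sc))|\le|\zeta_0|\,s^{|\beta|}m(c).
\]
Concavity and nonnegativity give $\psi(sc,\zeta_0)\ge s\psi(c,\zeta_0)$. Letting
$s\to0$ we find $\psi(c,\zeta_0)=0$. Hence $\zeta_0$ minimizes $\psi(c,\cdot)$,
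which contradicts $\partial_\zeta\psi(c,\zeta_0)=p(c)-m(c)<0$.
\end{proof}

In Sections \ref{s:cost} to \ref{s:rate} we consider association networks,
oriented so that
\begin{equation}\label{eq:assoc}
|\beta^r|\le1\quad\text{for all } r,
\end{equation}
and $\Psi^*$ denotes \eqref{eq:Psi} with $\psi_r(c,\zeta)=m_r(c)h(\zeta)$.

\begin{example}
(i) Condition \eqref{eq:assoc} covers linear networks, the enzyme mechanism
$E+S\rightleftharpoons C\rightleftharpoons E+P$, finite coagulation-fragmentation
networks $X_i+X_j\rightleftharpoons X_{i+j}$, and recombination
$X_1+X_2\rightleftharpoons\emptyset$.

(ii) The reaction $2X\rightleftharpoons X$ with $w=1$ gives the Fisher--KPP
equation $\dot c=\delta\Delta c+\kappa c(1-c)$. Here
$\Psi^*(c,\xi)=\int_\Omega c\,\big(\frac\delta2|\nabla\xi|^2+\kappa h(-\xi)\big)\dd x$.
Its quadratic Taylor polynomial at $\xi=0$ is
$\frac12\la\xi,\mathbb K_{\delta,\kappa}(c)\xi\ra$, which generates the
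Hellinger--Kantorovich distance.
\end{example}

\section{The reaction-transport cost}
\label{s:cost}

\subsection{Paths and their action}

Let $\calM$ be the set of $I$-tuples of finite nonnegative measures on $\Omega$,
with the weak topology. We identify densities with measures and write
$|\mu|=\sum_i\mu_i(\Omega)$ and $\la\mu,\varphi\ra=\sum_i\int\varphi_i\dd\mu_i$.
By \eqref{eq:assoc} the backward rates extend to measures: $m_r(\mu)$ is
$\kappa_r\mu_i/w_i$ if $\beta^r$ is the $i$th unit vector, and $\kappa_r\dd x$ if
$\beta^r=0$. Thus $\Psi^*(\mu,\varphi)$ is defined for $\mu\in\calM$ and
$\varphi\in\rmC^1(\Omega;\R^I)$, and it is affine in $\mu$.

\begin{definition}[Paths]
Let $\mu:[t_0,t_1]\to\calM$ be weakly continuous. Let $v_i$ and $g_r$ be Borel
functions on $[t_0,t_1]\times\Omega$ with values in $\R^d$ and ${[-1,\infty[}$,
respectively. Set
\begin{align*}
\ell_t&=\sum_i\int_\Omega\frac{|v_i|^2}{2\delta_i}\dd\mu_i(t)
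 +\sum_r\int_\Omega\lambda(1+g_r)\dd m_r(\mu(t)),\\
B_t[\varphi]&=\sum_i\int_\Omega v_i\cdot\nabla\varphi_i\dd\mu_i(t)
 +\sum_r\int_\Omega g_r\,\gamma^r\cdot\varphi\dd m_r(\mu(t)).
\end{align*}
We call $(\mu,v,g)$ a \emph{path} if its \emph{action}
$\calA_{[t_0,t_1]}=\int_{t_0}^{t_1}\ell_t\dd t$ is finite and if
\begin{equation}\label{eq:CE}
\la\mu(s'),\varphi(s')\ra-\la\mu(s),\varphi(s)\ra
=\int_s^{s'}\big(\la\mu(t),\partial_t\varphi(t)\ra+B_t[\varphi(t)]\big)\dd t
\end{equation}
for all $t_0\le s<s'\le t_1$ and $\varphi\in\rmC^1([t_0,t_1]\times\Omega;\R^I)$.
\end{definition}

This is the weak form of
$\dot\mu_i+\Div(\mu_iv_i)=\sum_r\gamma^r_i\,g_r\,m_r(\mu)$. Along every path,
Young's inequality gives
\begin{equation}\label{eq:Fenchel}
B_t[\varphi]\le\ell_t+\Psi^*(\mu(t),\varphi).
\end{equation}

\begin{lemma}[Compactness]\label{le:comp}
Consider paths on $[0,T]$ with $|\mu(0)|+\calA_{[0,T]}\le K$.
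\begin{itemize}
\item[(a)] We have $|\mu(t)|\le C$. For $\varphi\in\rmC^1(\Omega;\R^I)$ and $N>0$,
\[
|\la\mu(t)-\mu(s),\varphi\ra|\le K/N+C_{N,\varphi}|t-s| .
\]
The constants depend on the path only through $K$ and an upper bound for $T$.
\item[(b)] Every sequence $(\mu^k,v^k,g^k)$ of such paths has a subsequence for
which $\mu^k(t)\rightharpoonup\mu(t)$ for all $t$. Here $(\mu,v,g)$ is a path, and
$\calA_{[s,t]}\le\liminf_k\calA^k_{[s,t]}$ for all $s<t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi=(1,\dots,1)$ we have $\Psi^*(\mu,\varphi)\le C(1+|\mu|)$. So
\eqref{eq:CE}, \eqref{eq:Fenchel}, and Gronwall's lemma bound the mass. The second
estimate in (a) is \eqref{eq:Fenchel} for $\pm N\varphi$.

By (a) and the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a
weakly continuous curve $\mu$. Since $m_r$ is affine, the measures
$m_r(\mu^k(t))\dd t$ converge weakly, as do $\mu^k_i(t)\dd t$. By Young's inequality
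the fluxes $v^k_i\mu^k_i(t)\dd t$ and $g^k_rm_r(\mu^k(t))\dd t$ have total variation
at most $K/N+C_N|t-s|$ on $[s,t]\times\Omega$. Along a further subsequence they
therefore converge weakly on every such set, and the continuity equation passes to
the limit.

We now use the following fact \cite[Thm.\,2.34, Ex.\,2.36]{AFP00}. Let $L$ be
convex, lower semicontinuous, and superlinear, with values in $[0,\infty]$. Then
$(\nu,\sigma)\mapsto\int L(\mathrm d\nu/\mathrm d\sigma)\dd\sigma$, set to $\infty$
unless $\nu\ll\sigma$, is jointly lower semicontinuous for weak convergence. We
apply this to $|v|^2$ and to $\lambda(1+g)$, extended by $\infty$ for $g<-1$. It
provides the densities $v$ and $g$ of the limit fluxes and the inequality for the
action.
\end{proof}

\subsection{The cost and the minimizing movement scheme}

For $\tau>0$ and $\mu_0,\mu_1\in\calM$ we define
\[
\W_\tau(\mu_0,\mu_1)=\inf\big\{\calA_{[0,\tau]}\ \big|\
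(\mu,v,g)\text{ is a path},\ \mu(0)=\mu_0,\ \mu(\tau)=\mu_1\big\}.
\]
We set $\calF(\mu)=\infty$ if some $\mu_i$ is not absolutely continuous. Then
$\calF$ has weakly compact sublevels and is strictly convex on its domain.

\begin{proposition}[Properties of the cost]\label{pr:cost}
The cost $\W_\tau$ is jointly convex and weakly lower semicontinuous. It is
attained when finite, vanishes exactly on the diagonal, and satisfies
\[
\W_{\tau+\sigma}(\mu_0,\mu_2)\le\W_\tau(\mu_0,\mu_1)+\W_\sigma(\mu_1,\mu_2).
\]
If $\calF(c^0)<\infty$, then \eqref{eq:JKO} with $c^0_\tau=c^0$ defines a unique
sequence $(c^n_\tau)_n$.
\end{proposition}

\begin{proof}
In terms of $\mu$ and the fluxes, the constraint \eqref{eq:CE} is linear. The
action is convex in these variables, because it is a sum of perspective functions
and $m_r$ is affine. Attainment and lower semicontinuity follow from Lemma
\ref{le:comp}. A path has zero action exactly if its fluxes vanish, and paths can
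be concatenated. The last claim follows by the direct method, using
$\W_\tau(c,c)=0$ and the strict convexity of $\calF$.
\end{proof}

\section{Convergence of the scheme}
\label{s:conv}

We write $Q_T={]0,T[}\times\Omega$. Quotients such as $|\nabla c_i|^2/c_i$ are set
to zero on $\{c_i=0\}$.

\begin{theorem}[Convergence]\label{th:conv}
Assume \eqref{eq:assoc} and $\calF(c^0)<\infty$. Every sequence $\tau\to0$ has a
subsequence along which
\[
c_\tau^{\lceil t/\tau\rceil}\to c(t)\quad\text{strongly in }\rmL^1(\Omega;\R^I)
\quad\text{for every } t\ge0 .
\]
The limit is weakly continuous with $c(0)=c^0$. For all $T>0$ it satisfies
$\sqrt{c_i}\in\rmL^2(0,T;\rmH^1(\Omega))$ and $p_r(c),m_r(c)\in\rmL^1(Q_T)$, and it
solves \eqref{eq:RDS} in the sense of distributions. Moreover,
\begin{equation}\label{eq:identity}
\calF(c(T))+\iint_{Q_T}\Big(\sum_i\delta_i\frac{|\nabla c_i|^2}{c_i}
+\sum_r\big(G(p_r,m_r)+G(m_r,p_r)\big)\Big)=\calF(c^0).
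\end{equation}
\end{theorem}

Note that $G(p,m)+G(m,p)=(p-m)\log(p/m)$, so \eqref{eq:identity} contains the usual
entropy production. The proof uses the functional
\[
\calD(c)=\sum_i2\delta_i\int_\Omega|\nabla\sqrt{c_i}|^2\dd x
+\sum_r\int_\Omega G\big(m_r(c),p_r(c)\big)\dd x .
\]
It equals $\Psi^*(c,-\rmD\calF(c))$ for smooth positive $c$, because
$G(m,p)=m\,h(\log(p/m))$.

\subsection{A comparison flow}

We estimate each step by using the solution of a truncated system as a competitor.
This replaces De Giorgi's variational interpolation and is in the spirit of the
flow interchange of \cite{MMS09}.

Fix $M\ge1$ and $\chi_M\in\rmC^\infty_{\mathrm c}(\R^I;[0,1])$ with $\chi_M(c)=1$
for $|c|\le M$. Since $\chi_Mf$ is globally Lipschitz, the system
\begin{equation}\label{eq:trunc}
\dot c_i=\delta_i\Delta c_i+\chi_M(c)f_i(c)
\end{equation}
generates a continuous semigroup $S^M_t$ on $\rmL^1(\Omega;\R^I)$, with Lipschitz
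constant $\mathrm e^{C_Mt}$. Let $\calD_M$ be defined like $\calD$, with the
additional factor $\chi_M(c)$ in the reaction integrals and $0\cdot\infty=0$. By
Fatou's lemma $\calD_M$ is lower semicontinuous on nonnegative functions in
$\rmL^1(\Omega;\R^I)$. The same holds for its time integral in
$\rmL^1(Q_T;\R^I)$.

\begin{lemma}\label{le:flow}
Let $\calF(c)<\infty$ and $\tau>0$. Then $\tilde c(s)=S^M_sc$ is the first
component of a path on $[0,\tau]$ with
\begin{equation}\label{eq:flow}
\calF(\tilde c(s))+\calA_{[0,s]}+\int_0^s\calD_M(\tilde c)\dd t\le\calF(c)
\qquad\text{for all } s\in[0,\tau].
\end{equation}
Consequently, for all $M$ and $n$,
\begin{equation}\label{eq:step}
\calF(c^n_\tau)+\W_\tau(c^{n-1}_\tau,c^n_\tau)
+\int_0^\tau\calD_M(S^M_sc^{n-1}_\tau)\dd s\le\calF(c^{n-1}_\tau).
\end{equation}
\end{lemma}

\begin{proof}
First let $c$ be smooth and positive. Every negative monomial in $f_i$ contains the
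factor $c_i$, so $\chi_Mf_i\ge-Cc_i$ on the nonnegative orthant. Hence $\tilde c$
is smooth and positive. It is a path with $v_i=-\delta_i\nabla\log\tilde c_i$ and
$g_r=\chi_M(\mathrm e^{\zeta_r}-1)$, where $\chi_M$ and $\zeta_r$ are evaluated at
$\tilde c$. We have
$(\mathrm e^\zeta-1)\zeta=\lambda(\mathrm e^\zeta)+h(\zeta)$, and
$\lambda(1+g_r)\le\chi_M\lambda(\mathrm e^{\zeta_r})$ by convexity. Thus
\[
-\frac{\mathrm d}{\mathrm dt}\calF(\tilde c)
=\int_\Omega\Big(\sum_i\delta_i\frac{|\nabla\tilde c_i|^2}{\tilde c_i}
+\sum_r\chi_Mm_r(\mathrm e^{\zeta_r}-1)\zeta_r\Big)\dd x
\ge\ell_t+\calD_M(\tilde c).
\]

For general $c$ we use the data $(1-\sigma)\,\omega_\sigma*c+\sigma w$, where
$\omega_\sigma$ is a standard mollifier. Their entropy is at most $\calF(c)$. As
$\sigma\to0$ the corresponding solutions converge to $\tilde c$ in
$\rmC([0,\tau];\rmL^1)$. Lemma \ref{le:comp}(b) and lower semicontinuity give
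\eqref{eq:flow}. Taking $S^M_\tau c^{n-1}_\tau$ as a competitor in \eqref{eq:JKO}
gives \eqref{eq:step}.
\end{proof}

\subsection{The energy-dissipation principle}

The next result is a chain-rule inequality. It needs no growth condition on the
forward rates $p_r$.

\begin{proposition}\label{pr:chain}
Let $(c,v,g)$ be a path on $[0,T]$ with $\sup_t\calF(c(t))<\infty$ and
$\int_0^T\calD(c)\dd t<\infty$. Then
\begin{multline}\label{eq:chain}
\calF(c(T))-\calF(c(0))+\calA_{[0,T]}+\int_0^T\calD(c)\dd t\\
\ge\iint_{Q_T}\Big(\sum_i\frac{|c_iv_i+\delta_i\nabla c_i|^2}{2\delta_ic_i}
+\sum_rG\big(m_r(1+g_r),p_r\big)\Big).
\end{multline}
\end{proposition}

\begin{proof}
The fluxes $j_r=m_rg_r$ belong to $\rmL^1(Q_T)$.

\textbf{Step 1: truncated entropies.} Let $T_N$ be smooth and odd, with
$0\le T_N'\le1$, $T_N(s)=s$ for $|s|\le N$, and $T_N'(s)=0$ for $|s|\ge2N$. Set
$\lambda_N(s)=\int_1^sT_N(\log s')\dd s'$ and
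$\calF_N(c)=\sum_i\int_\Omega w_i\lambda_N(a_i)\dd x$. The function $\lambda_N$ is
Lipschitz, $0\le\lambda_N\le\lambda$, and $\lambda_N\to\lambda$ pointwise. We claim
that
\begin{equation}\label{eq:chainN}
\calF_N(c(T))-\calF_N(c(0))=\iint_{Q_T}\Big(\sum_iT_N'(\log a_i)\,v_i\cdot\nabla c_i
+\sum_rj_r\,\gamma^r\cdot T_N(\log a)\Big).
\end{equation}
Denote convolution in space with $\omega_\sigma$ by a superscript $\sigma$. The
function $c^\sigma$ is absolutely continuous in time and smooth in space. So
\eqref{eq:chainN} holds for $c^\sigma$, with $v_i$ and $j_r$ replaced by
$(c_iv_i)^\sigma/c_i^\sigma$ and $j_r^\sigma$. By Jensen's inequality the $i$th
diffusion integrand is bounded in modulus by
\[
\tfrac12\big(|\nabla c_i|^2/c_i+c_i|v_i|^2\big)^\sigma,
\]
which converges in $\rmL^1(Q_T)$. The reaction integrands are bounded by
$C_N|j_r^\sigma|$. All integrands converge a.e.\ along a sequence $\sigma\to0$, and
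\eqref{eq:chainN} follows by generalized dominated convergence.

\textbf{Step 2: a lower bound independent of $N$.} Fix a reaction and drop $r$. We
work on the set $\{m>0\}$, outside of which $j=0$. Since $G(m,p)$ is integrable, we
have $p>0$ a.e.\ on this set. Hence all species that take part in the reaction are
positive there. Let $l_i^\pm$ be the positive and negative parts of $\log a_i$.
Using $j\ge-m$ we find
\begin{equation}\label{eq:lower}
j\,\gamma\cdot T_N(\log a)\ge-j^+\big(\beta\cdot l^-+\alpha\cdot l^+\big)
-m\big(\alpha\cdot l^-+\beta\cdot l^+\big).
\end{equation}
We show that the right-hand side is integrable.

The functions $\sqrt{c_i}$ lie in $\rmL^\infty(0,T;\rmL^2)\cap\rmL^2(0,T;\rmH^1)$.
By the Gagliardo--Nirenberg inequality, $c_i\in\rmL^{1+\theta}(Q_T)$ with
$\theta=2/d$. Since $m$ is affine, $m(1+a_i)^\theta$ is integrable, and so is
$m\,l_i^+$. By \eqref{eq:Young} we have $j^+\eta\le m\lambda(1+g)+m\mathrm e^\eta$
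for $\eta\ge0$. The choice $\eta=\theta l_i^+$ shows that $j^+l_i^+$ is integrable.
The choice $\eta=\beta\cdot l^-$ shows that $j^+\beta\cdot l^-$ is integrable,
because then $m\mathrm e^\eta=\max\{m,\kappa\}$ by \eqref{eq:assoc}. Finally,
\[
m\,\alpha\cdot l^-=m\,\alpha\cdot l^++G(m,p)+m-p-m\log a^\beta
\le m\,\alpha\cdot l^++G(m,p)+m+\kappa .
\]

\textbf{Step 3: conclusion.} We let $N\to\infty$ in \eqref{eq:chainN}. We use
dominated convergence for the entropies and the diffusion terms, and Fatou's lemma
with \eqref{eq:lower} for the reaction terms. This gives
\[
\calF(c(T))-\calF(c(0))\ge\sum_i\iint_{Q_T}v_i\cdot\nabla c_i
-\sum_r\iint_{\{m_r>0\}}m_rg_r\zeta_r .
\]
We add $\calA_{[0,T]}+\int_0^T\calD(c)\dd t$ to both sides. The diffusion terms
combine to a square. On $\{m>0\}$ we have
$m\big(\lambda(1+g)+h(\zeta)-g\zeta\big)=G(m(1+g),p)$. On $\{m=0\}$ the only
contribution is $G(0,p)$ from $\calD$. This proves \eqref{eq:chain}.
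\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Concatenating optimal paths between consecutive iterates gives a path $\mu_\tau$
on ${[0,\infty[}$, with action $\calA^\tau$. For fixed $M$ set
\[
\tilde c_\tau(t)=S^M_{t-(n-1)\tau}c^{n-1}_\tau\qquad
\text{for } t\in{](n-1)\tau,n\tau]}.
\]
Summing \eqref{eq:step} we obtain
\begin{equation}\label{eq:sum}
\calF(c^n_\tau)+\calA^\tau_{[0,n\tau]}+\int_0^{n\tau}\calD_M(\tilde c_\tau)\dd t
\le\calF(c^0).
\end{equation}
By Lemma \ref{le:comp}(b) and a diagonal argument, $\mu_\tau$ converges along a
subsequence to a path $(c,v,g)$. The subsequence does not depend on $M$. Lemma
\ref{le:comp}(a), applied to $\mu_\tau$ and to the paths of Lemma \ref{le:flow},
shows that $c_\tau^{\lceil t/\tau\rceil}$ and $\tilde c_\tau(t)$ also converge weakly
to $c(t)$ for every $t>0$. In particular, $\calF(c(t))\le\calF(c^0)$.

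By \eqref{eq:sum} and the mass bound, $\nabla\tilde c_\tau$ is bounded in
$\rmL^1(Q_T)$. Hence
$\|\tilde c_\tau-\omega_\sigma*\tilde c_\tau\|_{\rmL^1(Q_T)}\le C\sigma$ uniformly in
$\tau$. For fixed $\sigma$, the functions $\omega_\sigma*\tilde c_\tau$ converge to
$\omega_\sigma*c$ pointwise and boundedly. It follows that $\tilde c_\tau\to c$ in
$\rmL^1(Q_T)$. We pass to the limit in \eqref{eq:sum} with $n=\lceil T/\tau\rceil$,
and then let $M\to\infty$. The result is
\begin{equation}\label{eq:EDI}
\calF(c(T))\le\limsup_{\tau\to0}\calF\big(c_\tau^{\lceil T/\tau\rceil}\big)
\le\calF(c^0)-\calA_{[0,T]}-\int_0^T\calD(c)\dd t .
\end{equation}

Proposition \ref{pr:chain} now shows that equality holds throughout
\eqref{eq:EDI} and that the right-hand side of \eqref{eq:chain} vanishes. Thus
\[
c_iv_i=-\delta_i\nabla c_i\qquad\text{and}\qquad m_rg_r=p_r-m_r\qquad\text{a.e.}
\]
In particular $p_r$ is integrable, and \eqref{eq:CE} is the weak form of
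\eqref{eq:RDS}. Inserting these relations in the action turns \eqref{eq:EDI} into
\eqref{eq:identity}.

It remains to prove strong convergence. Set $c'=c_\tau^{\lceil T/\tau\rceil}$ and
$c=c(T)$. We know that $c'\rightharpoonup c$ and $\calF(c')\to\calF(c)$. By lower
semicontinuity, the right-hand side of the elementary inequality
\[
\sum_i\int_\Omega\frac{(c_i'-c_i)^2}{2(c_i'+c_i)}\dd x
\le\calF(c')+\calF(c)-2\calF\big(\tfrac{c'+c}2\big)
\]
tends to zero. The Cauchy--Schwarz inequality gives $c'\to c$ in $\rmL^1$.
\end{proof}

\section{The rate of convergence}
\label{s:rate}

We compare the iterates with a smooth solution by means of the relative entropy,
as is done for weak-strong uniqueness in \cite{Fis17}. The optimal paths may be
singular measures. Since $\Psi^*$ is affine in the state, they enter the estimate
only through integrals of smooth functions.

\begin{theorem}[First-order convergence]\label{th:rate}
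Assume \eqref{eq:assoc}. Let $u\in\rmC^\infty([0,T]\times\Omega;{]0,\infty[}^I)$
solve \eqref{eq:RDS}, and let $K>0$. There are $C,\tau_0>0$ such that
\[
\calE\big(c^n_\tau\,\big|\,u(n\tau)\big)\le C\big(\calE(c^0|u(0))+\tau^2\big)
\]
whenever $\calF(c^0)\le K$, $\tau\le\tau_0$, and $n\tau\le T$. In particular,
$c^0=u(0)$ gives $\|c^n_\tau-u(n\tau)\|_{\rmL^1}\le C\tau$.
\end{theorem}

The last claim follows from the Csisz\'ar--Kullback--Pinsker inequality
$\|c-u\|_{\rmL^1}^2\le C\calE(c|u)$, valid for bounded masses. Fix
$M\ge1+\max|u|$, so that $u$ also solves \eqref{eq:trunc}. Set
$\xi_i=-\log(u_i/w_i)$ and
\[
R_t(\mu)=\la\mu,\partial_t\xi(t)\ra+\Psi^*(\mu,\xi(t))
+\sum_i\int_\Omega\partial_tu_i(t)\dd x .
\]
This functional is affine. We have $R_t(\mu)-R_t(\mu')=\la\mu-\mu',q_t\ra$ with a
function $q$ that is smooth on $[0,T]\times\Omega$.

\begin{lemma}\label{le:rel}
If $\calF(c)<\infty$ and $t\in[0,T]$, then
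$R_t(c)-\calD_M(c)\le C\calE(c|u(t))$.
\end{lemma}

\begin{proof}
We may assume $\calD_M(c)<\infty$. With $y_i=c_i/u_i$, the first and last terms of
$R_t(c)$ add up to $-\sum_i\int_\Omega(y_i-1)\partial_tu_i\dd x$. We insert
\eqref{eq:RDS} for $\partial_tu$. After an integration by parts, the diffusion
terms of $R_t(c)-\calD_M(c)$ combine to
\[
-\sum_i\frac{\delta_i}2\int_\Omega\frac{|\nabla c_i-c_i\nabla\log u_i|^2}{c_i}\dd x\le0 .
\]
Fix a reaction and write $\bar p=p(u)$, $\bar m=m(u)$, and
$\mathbf 1=(1,\dots,1)$. Its contribution is the integral of
\[
Z=-(\bar p-\bar m)\,\gamma\cdot(y-\mathbf 1)+\bar m\,y^\beta\,h\big(\log(\bar p/\bar m)\big)
-\chi_M(c)\,G(\bar m\,y^\beta,\bar p\,y^\alpha).
\]
We show that $Z\le C\sum_i\lambda(y_i)$ a.e.

Where $|c|>M$ we drop the last term. The remaining terms are at most $C(1+|c|)$,
and this is at most $C\sum_i\lambda(y_i)$ because $|u|\le M-1$.

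Where $|c|\le M$ we have $\chi_M=1$. Using $\beta\cdot(y-\mathbf 1)=y^\beta-1$ we
compute
\[
Z=-\bar p\big(y^\alpha-1-\alpha\cdot(y-\mathbf 1)\big)
-\bar m\Big(\lambda(y^\beta)+\sum_i\alpha_i\big(y_i-1-y^\beta\log y_i\big)\Big),
\]
with $y^\beta\log y_i=0$ if $y^\beta=0$. Since $y$ is bounded, the first bracket is
at most $C|y-\mathbf 1|^2\le C\sum_i\lambda(y_i)$ in modulus. By \eqref{eq:Young} we
have $y^\beta\log y_i\le\lambda(y^\beta)+y_i-1$, so the second bracket is at least
$(1-|\alpha|)\lambda(y^\beta)$. By \eqref{eq:assoc}, $y^\beta$ is either $1$ or one
of the $y_i$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
For any path on an interval $[0,s]$, set
\[
\Gamma_t=\ell_t+\Psi^*(\mu(t),\xi(t))-B_t[\xi(t)]\ge0,\qquad
\Gamma=\int_0^s\Gamma_t\dd t .
\]
We have $\calE(c|u)=\calF(c)+\la c,\xi\ra+\sum_i\int_\Omega(u_i-w_i)\dd x$. If the
end points have finite entropy, then \eqref{eq:CE} with $\varphi=\xi$ gives
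\begin{multline}\label{eq:relid}
\calE(\mu(s)|u(s))+\Gamma-\calE(\mu(0)|u(0))\\
=\calF(\mu(s))-\calF(\mu(0))+\calA_{[0,s]}+\int_0^sR_t(\mu(t))\dd t .
\end{multline}
We consider one step of the scheme and shift time so that it starts at $t=0$. Let
$c$ be the old iterate, $c'$ the new one, and $E=\calE(c|u(0))$. By
\eqref{eq:step} and Lemma \ref{le:comp}(a), all masses below are bounded
independently of the step and of $\tau\le1/2$.

\textbf{Step 1: the comparison flow.} Let $\tilde c(s)=S^M_sc$. Combining
\eqref{eq:relid} for this path with \eqref{eq:flow}, Lemma \ref{le:rel}, and
Gronwall's lemma, we get $\calE(\tilde c(s)|u(s))\le CE$ for $s\le\tau$. Hence
$\|\tilde c(s)-u(s)\|_{\rmL^1}\le C\sqrt E$. Both $\tilde c$ and $u$ solve
\eqref{eq:trunc}. For time-independent $\varphi$ in a bounded subset of $\rmC^2$
this yields
\begin{equation}\label{eq:err1}
\big|\la\tilde c(s)-c-u(s)+u(0),\varphi\ra\big|\le C\tau\sqrt E .
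\end{equation}

\textbf{Step 2: the optimal path.} From now on $(\mu,v,g)$ is an optimal path from
$c$ to $c'$, and $\Gamma$ refers to this path on $[0,\tau]$. Write
$b_t(\nu,\varphi)=\rmD_\xi\Psi^*(\nu,\xi(t))[\varphi]$. We apply
\eqref{eq:Fenchel} to $\xi(t)\pm\theta\varphi$ and expand $\Psi^*$ to second order.
For $0<\theta\le1$ and $\varphi$ bounded in $\rmC^1$ this gives
\begin{equation}\label{eq:gap}
\big|B_t[\varphi]-b_t(\mu(t),\varphi)\big|\le\Gamma_t/\theta+C\theta .
\end{equation}
The choice $\theta=1$ shows that $|\la\mu(t)-c,\varphi\ra|\le\Gamma+C\tau$. Therefore
\begin{equation}\label{eq:weak}
|\la\mu(t)-u(t),\varphi\ra|\le\Gamma+C\tau+C\sqrt E .
\end{equation}
Now let $\varphi$ be bounded in $\rmC^2$. Since $b_t$ is affine in its first
argument and $b_t(u(t),\varphi)=\la\partial_tu(t),\varphi\ra$, we have
\[
b_t(\mu(t),\varphi)-\la\partial_tu(t),\varphi\ra=\la\mu(t)-u(t),\varphi_t'\ra
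\]
with functions $\varphi_t'$ that are bounded in $\rmC^1$. We estimate this term by
\eqref{eq:weak} and integrate \eqref{eq:gap} with $\theta=2\tau$ over $[0,s]$. This
gives
\begin{equation}\label{eq:err2}
\big|\la\mu(s)-c-u(s)+u(0),\varphi\ra\big|
\le\frac\Gamma{2\tau}+C\tau\big(\Gamma+\tau+\sqrt E\big).
\end{equation}

\textbf{Step 3: the recursion.} By \eqref{eq:relid} and \eqref{eq:step},
\[
\calE(c'|u(\tau))+\Gamma\le E
+\int_0^\tau\big(R_s(\tilde c(s))-\calD_M(\tilde c(s))\big)\dd s
+\int_0^\tau\la\mu(s)-\tilde c(s),q_s\ra\dd s .
\]
The first integral is at most $C\tau E$ by Lemma \ref{le:rel} and Step 1. For the
second we use \eqref{eq:err1} and \eqref{eq:err2} with $\varphi=q_s$. It is at most
$(\frac12+C\tau^2)\Gamma+C\tau^3+C\tau^2\sqrt E$. For small $\tau$ we conclude that
\[
\calE(c'|u(\tau))\le(1+C\tau)E+C\tau^3 .
\]
Iterating this estimate proves the theorem.
\end{proof}

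\begin{remark}
Suppose that the network conserves a mass $\sum_iM_ic_i$ with
$0<M_1\le\dots\le M_I$. In a reaction with $|\alpha^r|\ge2$ the product is heavier
than each reactant. Hence $\sum_{i\le k}M_if_i(c)\le C|c|$ for every $k$. This is
the triangular structure, the standard criterion for global existence of smooth
solutions \cite{Pie10}.
\end{remark}

\section{General reaction networks}
\label{s:general}

We now drop \eqref{eq:assoc}. By Theorem \ref{th:class}, a reaction such as
$X_1+X_2\rightleftharpoons X_3+X_4$ has no convex action of its own. It acquires one
when its transition state is treated as a species.

For each $r$ we add a species $Z_r$ with concentration $z_r$, diffusion coefficient
$1$, and equilibrium value $\varepsilon>0$. We replace the $r$th reaction by
\[
\sum_i\alpha^r_iX_i\rightleftharpoons Z_r\qquad\text{and}\qquad
\sum_i\beta^r_iX_i\rightleftharpoons Z_r,
\]
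both with coefficient $2\kappa_r$. This \emph{resolved network} is an association
network. With $b_r=z_r/\varepsilon$ and
$Y_r(c)=\frac12(a^{\alpha^r}+a^{\beta^r})$, its equations are
\begin{equation}\label{eq:resolved}
\begin{aligned}
\dot c_i&=\delta_i\Delta c_i+f_i^\varepsilon,\qquad
f^\varepsilon=f(c)+\sum_r2\kappa_r(\alpha^r+\beta^r)\big(b_r-Y_r(c)\big),\\
\dot z_r&=\Delta z_r-4\kappa_r\big(b_r-Y_r(c)\big).
\end{aligned}
\end{equation}
For the quadratic reaction above, the limit $\varepsilon\to0$ was studied by Bothe
and Pierre \cite{BoP10}.

Following \cite{Fis15}, we call $c\ge0$ a \emph{renormalized solution} of
\eqref{eq:RDS} on $Q_T$ with initial value $c^0$ if $c\in\rmL^\infty(0,T;\rmL^1)$,
$\sqrt{c_i}\in\rmL^2(0,T;\rmH^1)$, and
\begin{multline}\label{eq:renorm}
\iint_{Q_T}\Theta(c)\,\partial_t\varphi+\int_\Omega\Theta(c^0)\varphi(0)\dd x\\
=\sum_i\iint_{Q_T}\Big(\delta_i\nabla c_i\cdot\nabla\big(\varphi\,\partial_i\Theta(c)\big)
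-\varphi\,\partial_i\Theta(c)f_i(c)\Big)
\end{multline}
for all $\varphi\in\rmC^\infty_{\mathrm c}({[0,T[}\times\Omega)$ and all smooth
$\Theta$ on ${[0,\infty[}^I$ with compactly supported gradient.

\begin{theorem}[Arbitrary networks]\label{th:general}
Consider any network with detailed balance, and let $\calF(c^0)<\infty$ and $T>0$.
Let $(c^n_{\varepsilon,\tau},z^n_{\varepsilon,\tau})$ be the iterates of the scheme
for the resolved network, started from $c^0$ and $z^0_r=\varepsilon$. There are
$\tau_0(\varepsilon)>0$ with the following property. If $\varepsilon_k\to0$ and
$\tau_k\le\tau_0(\varepsilon_k)$, then a subsequence of the functions
$t\mapsto c^{\lceil t/\tau_k\rceil}_{\varepsilon_k,\tau_k}$ converges in
$\rmL^1(Q_T;\R^I)$ to a renormalized solution of \eqref{eq:RDS} with initial value
$c^0$.
\end{theorem}

We need a chain rule that allows for a measure on the right-hand side, cf.\
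\cite{Fis15}.

\begin{lemma}\label{le:renorm}
Let $U\in\rmL^1(Q_T;{[0,\infty[}^n)$ be a weak solution of
$\partial_tU_k=\Div J_k+F_k+\nu_k$ with nonnegative initial value $U^0\in\rmL^1$.
Assume that $F$ and $(|\nabla U|^2+|J|^2)/(1+|U|)$ are integrable and that $\nu$ is
a finite measure on $[0,T]\times\Omega$, with total variation $\|\nu\|$. For
$\Theta$ and $\varphi$ as in \eqref{eq:renorm}, the quantity
\[
\iint_{Q_T}\Theta(U)\partial_t\varphi+\int_\Omega\Theta(U^0)\varphi(0)\dd x
+\sum_k\iint_{Q_T}\Big(\varphi\,\partial_k\Theta(U)F_k
-J_k\cdot\nabla\big(\varphi\,\partial_k\Theta(U)\big)\Big)
\]
is at most $\|\varphi\|_\infty\|\nabla\Theta\|_\infty\|\nu\|$ in modulus.
\end{lemma}

\begin{proof}
We mollify in space. For fixed $x$, the function $U^\sigma(\cdot,x)$, extended by
$(U^0)^\sigma(x)$ to negative times, has bounded variation. By the chain rule for
such functions, the time derivative of $\Theta(U^\sigma)$ equals
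$\nabla\Theta(U^\sigma)\cdot(\Div J^\sigma+F^\sigma)$ on $[0,T[$, up to a measure
bounded by $\|\nabla\Theta\|_\infty|\nu^\sigma|$. Multiplying by $\varphi$ and
integrating by parts gives the claim for the mollified quantities.

Since $\rmD^2\Theta$ has compact support, Jensen's inequality bounds the terms
containing $\rmD^2\Theta$ by $C\big((|\nabla U|^2+|J|^2)/(1+|U|)\big)^\sigma$. We
can therefore let $\sigma\to0$ as in Step 1 of Proposition \ref{pr:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Fix $\varepsilon$. By Theorem \ref{th:conv} and dominated convergence, the
$\rmL^1(Q_T)$ distance of the discrete solution from the set of solutions of
\eqref{eq:resolved} described in that theorem tends to zero with $\tau$. We choose
$\tau_0(\varepsilon)$ so that this distance is less than $\varepsilon$ for
$\tau\le\tau_0(\varepsilon)$. It then suffices to prove the claim for a sequence of
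such solutions $(c^\varepsilon,z^\varepsilon)$ with $\varepsilon\to0$.

The initial entropy is $\calF(c^0)$. So \eqref{eq:identity} bounds the quantities
\[
\sup_t\Big(\calF(c^\varepsilon)+\varepsilon\!\int_\Omega\lambda(b^\varepsilon_r)\Big),\quad
\iint\frac{|\nabla c_i^\varepsilon|^2}{c_i^\varepsilon},\quad
\iint\frac{|\nabla z_r^\varepsilon|^2}{z_r^\varepsilon},\quad
\iint G\big(b_r^\varepsilon,(a^\varepsilon)^{\alpha^r}\big)
\]
uniformly in $\varepsilon$. The first bound shows that $c^\varepsilon$ is
equi-integrable and that $z^\varepsilon\to0$ in $\rmL^1(Q_T)$. The last shows that
$\chi(c^\varepsilon)b_r^\varepsilon$ and $\chi(c^\varepsilon)f^\varepsilon$ are
equi-integrable for every $\chi\in\rmC^\infty_{\mathrm c}({[0,\infty[}^I)$. Below,
$\vartheta:\R\to[0,1]$ is smooth, with $\vartheta=1$ on ${]-\infty,-1]}$ and
$\vartheta=0$ on ${[0,\infty[}$.

\textbf{Step 1: compactness.} For $L,N\ge1$ define
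\[
P_i(c)=L+(c_i-L)\,\vartheta\big(N^{-1}\log(|c|/L)-1\big).
\]
Then $P(c)=c$ for $|c|\le L$, and $|P(c)|\ge L$ otherwise. Moreover, $\nabla P$ has
compact support and $|\rmD^2P(c)|\le C/(N|c|)$. Lemma \ref{le:renorm} with $\nu=0$
gives
\begin{equation}\label{eq:P}
\partial_tP_i(c^\varepsilon)
=\Div\Big(\sum_k\delta_k\,\partial_kP_i(c^\varepsilon)\nabla c_k^\varepsilon\Big)
+\nabla P_i(c^\varepsilon)\cdot f^\varepsilon+\nu_i^\varepsilon ,
\end{equation}
where $\nu_i^\varepsilon=-\sum_{k,l}\delta_k\,\partial_k\partial_lP_i(c^\varepsilon)
\nabla c^\varepsilon_k\cdot\nabla c^\varepsilon_l$ satisfies
$\|\nu_i^\varepsilon\|_{\rmL^1}\le C/N$.

Thus $P(c^\varepsilon)$ is bounded in $\rmL^2(0,T;\rmH^1)$, and its time derivative
is bounded in $\rmL^1(0,T;\rmH^{-s})$ for large $s$. By the Aubin--Lions lemma
\cite[Cor.\,4]{Sim87} it is relatively compact in $\rmL^2(Q_T)$. By
equi-integrability, $\|P(c^\varepsilon)-c^\varepsilon\|_{\rmL^1}$ is uniformly small
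for large $L$. Along a subsequence we therefore have $c^\varepsilon\to c$ in
$\rmL^1(Q_T)$ and a.e., and
$\nabla\sqrt{c_i^\varepsilon}\rightharpoonup\nabla\sqrt{c_i}$ in $\rmL^2(Q_T)$.

\textbf{Step 2: the intermediates equilibrate.} We claim that
\begin{equation}\label{eq:qssa}
\iint_{Q_T}\varphi\,\chi(c^\varepsilon)\big(b_r^\varepsilon-Y_r(c^\varepsilon)\big)\to0
\end{equation}
for all $\chi$ and $\varphi$ as above. Let
$S(z)=z\,\vartheta(N^{-1}\log(Nz))$. This function equals $z$ near $0$ and vanishes
for $z\ge1/N$. It satisfies $0\le S\le1/N$, $|S'|\le C$, and $|S''(z)|\le C/(Nz)$.

We apply Lemma \ref{le:renorm} with $\nu=0$ to $U=(c^\varepsilon,z_r^\varepsilon)$
and $\Theta(c,z)=\chi(c)S(z)$. All terms that contain $S$ or $S''$ are
$O(1/N)$. The terms that contain $S'(z_r^\varepsilon)\nabla z_r^\varepsilon$ are
$O(N^{-1/2})$, because
$\iint_{\{z_r^\varepsilon\le1/N\}}|\nabla z_r^\varepsilon|^2\le C/N$. The only
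remaining term is the reaction term of $z_r^\varepsilon$. Hence, uniformly in
$\varepsilon$,
\[
\Big|\iint_{Q_T}\varphi\,\chi(c^\varepsilon)\,S'(z_r^\varepsilon)
\big(b_r^\varepsilon-Y_r(c^\varepsilon)\big)\Big|\le CN^{-1/2}.
\]
As $\varepsilon\to0$, the factor $S'(z_r^\varepsilon)$ tends to $1$ in measure and
stays bounded, while the rest of the integrand is equi-integrable. Letting
$\varepsilon\to0$ and then $N\to\infty$ proves \eqref{eq:qssa}.

\textbf{Step 3: renormalization.} Let $\Theta$ be as in \eqref{eq:renorm}, and choose
$L$ so that $\nabla\Theta=0$ on $\{|c|\ge L/2\}$. By Step 1, and by \eqref{eq:qssa}
with $\chi=\partial_kP_i$, we can pass to the limit in \eqref{eq:P}. The function
$U=P(c)$ has initial value $P(c^0)$ and solves
\[
\partial_tU_i=\Div\Big(\sum_k\delta_k\,\partial_kP_i(c)\nabla c_k\Big)
+\nabla P_i(c)\cdot f(c)+\nu_i,\qquad\|\nu\|\le C/N .
\]
We apply Lemma \ref{le:renorm} to $U$ and $\Theta$. We have
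$\Theta\circ P=\Theta$. The derivatives of $\Theta$ at $P(c)$ vanish unless
$|c|\le L/2$, and there $P$ is the identity. Hence \eqref{eq:renorm} holds up to an
error $C/N$. Since $N$ is arbitrary, $c$ is a renormalized solution.
\end{proof}

\end{document}
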